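\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}
\title{Remarks on drawdowns and returns:\\ sharp bounds for an efficient market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The exchange between Johansen \cite{J} and Laloux, Potters, Aguilar and Bouchaud (LPAB) \cite{reply} ends on an unsettled question. Johansen and Sornette (JS) had found that the largest drawdowns lie far above a stretched exponential fitted to the rest, and had called them outliers \cite{JS}. LPAB objected that the power-law tails found for returns \cite{Plerou} would accommodate such events. Johansen answered that the two findings are very hard to compare, because a return has a fixed duration and a drawdown does not. This note makes the comparison. If conditional expected returns are never negative, the one-day distribution bounds the drawdowns whatever the dependence between days. I find the best constants and a stationary market which attains them.

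The closest earlier result is Appendix A of \cite{JS}, which treats {\it independent} returns. There, sub-exponential tails pass unchanged to the drawdowns and lighter tails give exponential drawdowns. Later work on these drawdowns has mainly fitted and tested distributions \cite{MB,FS}, and the verdict on outliers depends on the family fitted \cite{JW}. The exact theory for continuous martingales \cite{CNP} and L\'evy processes \cite{VA} concerns a different quantity, the fall from the all-time high. I know of no earlier sharp comparison which leaves the dependence free. Several tools below are borrowed. Theorem 1 uses a level-crossing argument of Garsia--Neveu type \cite{Garsia}, positions depending on a running extreme go back to Az\'ema and Yor \cite{AY}, and the method of special functions is Burkholder's \cite{Burk}. The splitting of a centred law into two-point laws goes back to Skorokhod, and the version used here is studied by Pinelis \cite{Pin}. Standard facts on regular variation are taken from \cite{BGT}.

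We first fix the terms. Let $r_1,\dots,r_n$ be integrable returns, adapted to a filtration $({\cal F}_t)$, and call $r_1+\dots+r_t$ the price. The series is {\it efficient} if
\begin{equation}\label{eff}
\E[r_t\mid{\cal F}_{t-1}]\ge0\qquad\mbox{for all }t .
\end{equation}
This allows a risk premium, any volatility clustering and any leverage effect. Stationarity is not assumed.

Fix a threshold $\eps\ge0$, as in \cite{FS}. The series starts in a rising phase, which ends on the first day the price is more than $\eps$ below its maximum over that phase. A falling phase then begins. It ends on the first day the price is more than $\eps$ above its minimum over that phase, and so on. A {\it drawdown} $D$ is the maximum of a rising phase minus the minimum of the next falling phase. A falling phase in progress on day $n$ is cut off and counted. For $\eps=0$, $D$ is the total loss in a run of losing days, zero returns being ignored.

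Let $r$ be the return on a uniformly chosen day and $F$ its law. Put
\[
G=(r+\eps)\one_{\{r>0\}},\qquad L=(|r|+\eps)\one_{\{r<0\}} .
\]
For $\eps=0$ these are the daily gain and loss. Write $\av{\cdot}$ for $1/n$ times the expected sum over all drawdowns. Thus $N(x)=\av{\one_{\{D>x\}}}$ is the frequency per day of drawdowns larger than $x$. Put $\|D\|_p=\av{D^p}^{1/p}$. For $u>0$ define the quantile and the expected shortfall
\[
D^*(u)=\inf\{x\ge0:N(x)\le u\},\qquad \bar D(u)=\frac1u\int_0^uD^*(w)\,dw .
\]
For a random variable $Z\ge0$ define $Z^*$ and $\bar Z$ in the same way from $\Prob(Z>x)$. Recall that $\bar Z$ is subadditive in $Z$, that $\E[Z\one_A]\le u\bar Z(u)$ if $\Prob(A)\le u$, and that
\begin{equation}\label{es}
\bar Z(u)=\min_{x\ge0}\Big\{x+\frac1u\E(Z-x)^+\Big\},
\end{equation}
with the minimum at $x=Z^*(u)$. Formula (\ref{es}) also holds for $D$, with $\av{\cdot}$ in place of $\E$.

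All upper bounds below are uniform in $n$. When $N$ converges as $n\to\infty$, they pass to the limit by Fatou's lemma. Statements about a stationary series refer to this limit.

\medskip\noindent
{\bf Theorem 1.} {\it For every efficient series and every $u>0$,}
\begin{equation}\label{univ}
\bar L(u)-2\eps\ \le\ \bar D(u)\ \le\ \int_u^\infty\big(\bar G(w)+\bar L(w)\big)\frac{dw}{w}.
\end{equation}
{\it In particular, if $G^*(u)$ and $L^*(u)$ are of exact order $u^{-1/\alpha}$ as $u\to0$, with $\alpha>1$, then so is $D^*(u)$. Drawdowns and returns then have the same tail exponent.}

\medskip
The sharp constants involve the function
\[
M(p,\rho)=\frac{\rho}{(1+\rho)^{1/p}-1}.
\]

\noindent
{\bf Theorem 2.} {\it Consider an efficient series with $0<\|G\|_p,\|L\|_p<\infty$, and put $\rho=(\|L\|_p/\|G\|_p)^{p/(p-1)}$. Then}
\begin{align}
\|D\|_p&\le M(p,\rho)\,\|G\|_p&&(p\ge2),\label{big}\\
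\|D\|_p^p&\le\|L\|_p^p+p\,\|G\|_p\|D\|_p^{p-1}&&(1<p\le2).\label{small}
\end{align}
{\it For $\eps=0$ both are sharp: there are martingales along which $\rho$ tends to any prescribed positive value and the quotient of the two sides tends to one.}

\medskip\noindent
{\bf Theorem 3.} {\it Let $F$ have mean zero and no atom at zero, and let it be unbounded if $\eps>0$. Suppose that, as $u\to0$, $G^*$ is regularly varying with index $-\gamma$, where $0\le\gamma<1/2$, and that $L^*(u)/G^*(u)\to k\in(0,\infty)$. Put $\rho=k^{1/(1-\gamma)}$. Every efficient series with one-day law $F$ obeys the following bounds, with $o(1)$ depending only on $F$ and $\eps$. If $\gamma=1/\alpha>0$ and $M=M(\alpha,\rho)$, then}
\begin{equation}\label{power}
\av{((D-x)^+)^2}\le(1+o(1))\,\E\big[((MG-x)^+)^2\big],\qquad x\to\infty .
\end{equation}
{\it If $\gamma=0$, then}
\begin{equation}\label{light}
D^*(u)\le(1+o(1))\,\frac{\rho}{\ln(1+\rho)}\int_u^1G^*(w)\frac{dw}{w},\qquad u\to0 .
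\end{equation}
{\it For each such $F$ there is a stationary ergodic martingale difference sequence, with one-day law exactly $F$, for which the bound is an asymptotic equality.}

\medskip\noindent
{\bf Theorem 4.} {\it Let $\eps=0$, and let each $r_t$ be non-zero and symmetric given ${\cal F}_{t-1}$. Counting completed drawdowns only,}
\begin{equation}\label{sym}
\bar D(u)\le\sum_{j\ge1}\bar L(2^ju)\qquad\mbox{\it for all }u>0 .
\end{equation}
{\it For every integrable symmetric $F$ without an atom at zero, one stationary series of this kind gives equality for all $u$ at once.}

\medskip
Both sides of the dispute can now be read on one scale. Take $F$ symmetric and $\eps=0$. Suppose first that returns have a power-law tail with $\alpha>2$, as LPAB maintain. Then (\ref{power}) gives
\[
\liminf_{x\to\infty}\frac{N(x)}{\Prob(L>x)}\le\big(2^{1/\alpha}-1\big)^{-\alpha},
\]
and for the extremal series the ratio converges to this value. For independent returns the limit is $1$. With $\alpha=3$, a power-law drawdown tail can therefore have up to $56.9$ times the amplitude of the daily loss tail, which is a factor $3.85$ in size, and no more.

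Suppose instead that $-\ln\Prob(r>x)\sim(x/\chi)^z$, the family used by JS. Then $G^*(u)\sim\chi(\ln(1/u))^{1/z}$, and by (\ref{light}) the heaviest possible drawdown tail is
\begin{equation}\label{stretch}
-\ln N(x)\sim\Big(\frac{(1+z)\ln2}{z}\,\frac{x}{\chi}\Big)^{z/(1+z)} .
\end{equation}
Here the exponent does change. A martingale with exactly Gaussian one-day returns can have drawdown exponent $2/3$, and one with exponential returns can have exponent $1/2$. Both tails are heavier than the fits with exponents $0.8$ to $0.9$ against which outliers in the US indices were identified \cite{JS}. An excess over such a fit is thus compatible with returns that are uncorrelated and have no predictable mean.

\medskip
The proofs of the upper bounds in Theorems 1--3 rest on one trading strategy. During a falling phase, define the {\it depth} as the preceding maximum minus the lowest price so far in the phase. It takes values $s_1<\dots<s_J=D$. Put $s_0=0$ and call $y_j=s_j-s_{j-1}$ the steps. Let $R$ be the height of the price above the minimum on the last day of the phase.

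Until a phase ends, the price stays within $\eps$ of its running extreme. Hence each step is made on a losing day of its own and is at most the value of $L$ on that day. Likewise $R$, unless it is zero, is at most the value of $G$ on a gaining day of the phase. This is the last day if the phase is completed, and otherwise $R\le\eps$ and any gaining day will do. Conversely, every day with $r<-\eps$ makes a step of at least $L-2\eps$.

Let $\lambda\ge0$ be a Borel function with $\lambda(0)=0$. An investor holds $\lambda(s)$ units over the next day whenever a falling phase is in progress at depth $s$, and nothing otherwise. For $j\ge2$ the price changes by $-y_j$ in total while the depth is $s_{j-1}$, and it changes by $R$ while the depth is $D$. The profit from one drawdown is therefore $\lambda(D)R-\sum_j\lambda(s_{j-1})y_j$. The position is predictable and non-negative, so (\ref{eff}) gives
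\begin{equation}\label{bal}
\Big\langle\sum_j\lambda(s_{j-1})y_j\Big\rangle\le\av{\lambda(D)R}
\end{equation}
for bounded $\lambda$, and then for all $\lambda$ by monotone convergence.

\medskip\noindent
{\it Proof of Theorem 1.} Put $x=D^*(u)$, so that $N(x)\le u$. In a drawdown with $D>x$, exactly one step has $s_{j-1}\le x<s_j$. The excess $D-x$ is at most that step plus the later ones. The crossing steps occupy days of total probability at most $u$, so they contribute at most $u\bar L(u)$. By (\ref{bal}) with $\lambda(s)=\one_{\{s>x\}}$, the later steps contribute at most $\av{R\one_{\{D>x\}}}\le u\bar G(u)$. Hence, for almost every $u$,
\[
-u^2\bar D'(u)=u\big(\bar D(u)-D^*(u)\big)=\av{(D-x)^+}\le u\big(\bar G(u)+\bar L(u)\big).
\]
Since $\av{D}\le\E L<\infty$, we have $\bar D(\infty)=0$, and integration gives the upper bound.

For $x\ge0$ the function $(s-x)^+$ is superadditive in $s\ge0$. Thus $\av{(D-x)^+}\ge\E(L-2\eps-x)^+$, and (\ref{es}) gives the lower bound.

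In the power-law case, (\ref{univ}) shows that $\bar D(u)$ is of exact order $u^{-1/\alpha}$. For $K>1$, monotonicity of $D^*$ gives $\bar D(Ku)-\bar D(u)/K\le D^*(u)\le\bar D(u)$. As $\alpha>1$, a large fixed $K$ proves the last assertion. \hfill$\Box$

\medskip
For the sharp constants the position must be chosen more carefully. Suppose that $\varphi,U,\lambda,a,b$ are non-negative functions vanishing at zero, that $a$ and $b$ are non-decreasing, and that for all $s,y\ge0$
\begin{equation}\label{dual}
U(s+y)-U(s)\le\lambda(s)y+b(y),\qquad \varphi(s)+\lambda(s)y\le U(s)+a(y).
\end{equation}
Sum the first inequality over the steps of a drawdown and add the second at $(s,y)=(D,R)$. This gives
\[
\varphi(D)+\lambda(D)R\le\sum_j\lambda(s_{j-1})y_j+\sum_jb(y_j)+a(R).
\]
If $\av{\lambda(D)R}<\infty$, then (\ref{bal}) yields
\begin{equation}\label{master}
\av{\varphi(D)}\le\E a(G)+\E b(L).
\end{equation}
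The finiteness will always hold below, since either $\lambda$ is bounded, or $\lambda(s)=O(s^{p-1})$ and the returns have a finite $p$-th moment.

Here is a solution of (\ref{dual}) suited to power laws. Fix $\rho>0$ and $\alpha\ge2$, and put
\[
B=1+\rho,\qquad c=B^{1/\alpha},\qquad l=c-1,\qquad g=l/\rho=1/M(\alpha,\rho).
\]
Let $\varphi(s)$ be either $s^\alpha$ or $((s-1)^+)^2$. Define $U$ and $\lambda$ by $U(0)=\lambda(0)=0$ and
\begin{equation}\label{U}
U'(s)=\frac\rho B\sum_{j\ge0}B^{-j}\varphi'(c^js),\qquad \lambda'(s)=\frac{U'(cs)-U'(s)}{ls}.
\end{equation}
The series converges because $c^{\alpha-1}<B$. Like $\varphi'$, the function $U'$ is convex, non-decreasing and $O(s)$ near zero. So $\lambda$ is well defined and $\lambda'\ge0$. From $BU'(s)=\rho\varphi'(s)+U'(cs)$ we get $U'(s)-\varphi'(s)=gs\lambda'(s)$. Therefore, for $s,y>0$,
\begin{align*}
\partial_s\big[\varphi(s)-U(s)+\lambda(s)y\big]&=\lambda'(s)(y-gs),\\
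\partial_s\big[U(s+y)-U(s)-\lambda(s)y\big]&=y\Big[\frac{U'(s+y)-U'(s)}{y}-\frac{U'(s+ls)-U'(s)}{ls}\Big].
\end{align*}
The first bracket on the left is largest at $s=y/g$. By convexity of $U'$, the second is largest at $s=y/l$. Let $a(y)$ and $b(y)$ be these two maxima, so that (\ref{dual}) holds. Both are convex in $y$, vanish at zero and are non-negative (take $s=0$), hence non-decreasing. Evaluating them at the maximizers and using $\rho g=l$ gives
\begin{equation}\label{id}
\rho\,a(gs)+b(ls)=\rho\,\varphi(s)+U(cs)-BU(s).
\end{equation}

\medskip\noindent
{\it Proof of (\ref{big}) and (\ref{small}).} Take $\alpha=p$ and $\varphi(s)=s^p$. Then $U$, $a$ and $b$ are homogeneous of degree $p$, so $U(cs)=BU(s)$. Identity (\ref{id}) becomes $a(1)+\rho^{p-1}b(1)=g^{-p}$. Since $\E L^p=\rho^{p-1}\E G^p$, inequality (\ref{master}) is (\ref{big}).

For $1<p\le2$, sum the inequality $(s+y)^p\le s^p+ps^{p-1}y+y^p$ over the steps and apply (\ref{bal}) with $\lambda(s)=ps^{p-1}$. This gives $\av{D^p}\le\E L^p+p\av{D^{p-1}R}$, and H\"older's inequality gives (\ref{small}). \hfill$\Box$

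\medskip\noindent
{\it Proof of (\ref{power}).} Take $\varphi(s)=((s-1)^+)^2$. Since $c/B=c^{1-\alpha}$,
\[
U'(s)\le2s\sum_{j\ge0:\ c^js>1}c^{-j(\alpha-1)}=O\big(\min(s^\alpha,s)\big).
\]
Hence $\lambda(s)=O(\min(s^\alpha,s))$, and $\varphi,U,a,b$ are continuous and $O(\min(s^{\alpha+1},s^2))$. For any such function $f$ the integral $[f]=\alpha\int_0^\infty f(s)s^{-\alpha-1}ds$ is finite, because $\alpha>2$. Integrating (\ref{id}) in this way cancels the terms in $U$, as $c^\alpha=B$. What remains is
\[
[a]+\rho^{\alpha-1}[b]=M^\alpha[\varphi].
\]
The tail of $G$ is regularly varying with index $-\alpha$, so $\E f(G/x)/\Prob(G>x)\to[f]$. Indeed, the part from $\delta\le G/x\le1/\delta$ converges by regular variation, and Karamata's theorem bounds the rest by $O(\delta+\delta^{\alpha-2})$. The same holds for $L$, and $\Prob(L>x)/\Prob(G>x)\to k^\alpha=\rho^{\alpha-1}$. Apply (\ref{master}) to the returns $r_t/x$ with threshold $\eps/x$:
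\[
\av{\varphi(D/x)}\le\E a(G/x)+\E b(L/x)\sim M^\alpha[\varphi]\,\Prob(G>x)\sim\E\varphi(MG/x).
\]
Multiplication by $x^2$ gives (\ref{power}). \hfill$\Box$

\medskip\noindent
{\it Proof of (\ref{light}).} Lighter tails need another solution of (\ref{dual}). Keep $B=1+\rho$, and fix $\beta\in(1,B)$ and $u>0$. Put $Q=\max(\bar G,\bar L/\rho)$, and let $Q_j=Q(\beta^ju)$ for $j\ge0$ and $Q_{-1}=Q_0$. The function $Q(w)$ is non-increasing, while $wQ(w)$ is non-decreasing and is constant for $w\ge1$. Hence $Q_j/\beta\le Q_{j+1}\le Q_j$, and the levels
\[
x_j=\rho\sum_{i\ge j}Q_i\qquad(j\ge-1)
\]
are finite and decrease to zero.

Let $V(0)=0$ and $V(x_j)=B^{-j}$, with linear interpolation. The slope on $[x_{j+1},x_j]$ is $B^{-j-1}/Q_j$, so $V$ is convex. Put $U=V$ on $[0,x_0]$ and $U=1$ beyond. Put $\lambda(s)=U(s)/Q_j$ on $[x_{j+1},x_j)$ for $j\ge0$, and $\lambda=0$ elsewhere; this function is bounded by $1/Q_0$. Finally let
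\[
\varphi(s)=\one_{\{s\ge x_0\}},\quad a(y)=\sum_{j\ge0}B^{-j}\frac{(y-Q_j)^+}{Q_j},\quad b(y)=\sum_{j\ge0}B^{1-j}\one_{\{y>\rho Q_j\}} .
\]

For $s\ge x_0$ both parts of (\ref{dual}) are immediate, and so is the second part for $s=0$. Let $s\in[x_{j+1},x_j)$ with $j\ge0$. The second part holds because $\lambda(s)y-U(s)=U(s)(y-Q_j)/Q_j\le a(y)$. For the first, write $s=x_{j+1}+\theta\rho Q_j$ with $0\le\theta<1$. Then $s+\rho Q_j\le x_j+\theta\rho Q_{j-1}$, and at the latter point $V$ equals $BV(s)$. If $y\le\rho Q_j$, convexity therefore gives
\[
U(s+y)-U(s)\le\frac{y}{\rho Q_j}(B-1)V(s)=\lambda(s)y .
\]
The remaining cases are $y>\rho Q_j$ and $s=0<y$. Let $i\ge0$ be the least index with $y>\rho Q_i$. Then $s<x_i$, and $s+y\le x_{i-1}$ if $i\ge1$. So $U(s+y)\le B^{1-i}\le b(y)$, which is also true for $i=0$. This proves (\ref{dual}).

By the definition of $Q$ we have $\E(G-Q_j)^+\le\beta^juQ_j$ and $\Prob(L>\rho Q_j)\le\beta^ju$. Thus (\ref{master}) gives $N(x_0)\le Cu$, where $C=B(B+1)/(B-\beta)$. For any $F$, we have shown that
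\begin{equation}\label{nonas}
D^*(Cu)\le\rho\sum_{j\ge0}Q(\beta^ju)\le\frac{\rho}{\ln\beta}\int_{u/\beta}^\infty Q(w)\frac{dw}{w}.
\end{equation}
If $\gamma=0$, Karamata's theorem gives $Q\sim G^*$ at zero. Moreover $I(u)=\int_u^1G^*(w)\,dw/w$ is slowly varying and tends to infinity. The right side of (\ref{nonas}) is then asymptotic to $\rho I(Cu)/\ln\beta$. Letting $u\to0$ and then $\beta\uparrow B$ proves (\ref{light}). \hfill$\Box$

\medskip
It remains to build the market which attains these bounds. Let $F$ be any law with mean zero and no atom at zero, and take $\eps=0$ for now. Put $\pi_-=\Prob(r<0)$, $\pi_+=\Prob(r>0)$, $\Lambda(u)=u\bar L(u)$ and $\Gamma(v)=v\bar G(v)$. On $[0,\pi_-]$ and $[0,\pi_+]$ respectively, $\Lambda$ and $\Gamma$ increase strictly and continuously from $0$ to $\E L=\E G$. So every $\xi\in(0,1)$ splits uniquely as
\[
\xi=u+v,\qquad \Lambda(u)=\Gamma(v),\qquad 0<u<\pi_-,\quad 0<v<\pi_+ .
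\]
Both $u$ and $v$ are increasing and Lipschitz in $\xi$, and $L^*(u)\,du=G^*(v)\,dv$.

Define a Markov chain with state $\xi$ as follows. With probability $G^*(v)/(G^*(v)+L^*(u))$ the return is $-L^*(u)$ and the new state is $u$. Otherwise the return is $G^*(v)$, and the new state is drawn afresh from the uniform law on $(\pi_-,1)$. Every day is a fair bet, and the stakes never fall during a run of losses.

The two probabilities equal $du/d\xi$ and $dv/d\xi$ almost everywhere. Thus, if $\xi$ is uniform, the losing outcomes distribute $u$ by Lebesgue measure on $(0,\pi_-)$, and the gaining outcomes distribute $v$ by Lebesgue measure on $(0,\pi_+)$. It follows that the return has law $F$ and that the new state is again uniform. We use the two-sided stationary version.

A state $\xi>\pi_-$ is reached only by a gain. A state $\xi<\pi_-$ is reached only by a loss $L^*(\xi)$ from the state $T\xi=\xi+\Gamma^{-1}(\Lambda(\xi))$. The depth in state $\xi$ is therefore
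\[
\sigma(\xi)=\sum_{j\ge0}L^*(T^j\xi),
\]
where the sum stops once $T^j\xi\ge\pi_-$. This happens after finitely many terms, since $T\xi-\xi$ is positive and increasing. In particular gains recur. The chain starts afresh after each gain, so it is ergodic, and $N$ converges as $n\to\infty$ by the renewal-reward theorem. The function $\sigma$ is non-increasing, and the gain with index $v$ occurs in state $v+\Lambda^{-1}(\Gamma(v))$. Hence, for almost every $v<\pi_+$,
\begin{equation}\label{chain}
D^*(v)=\sigma\big(v+\Lambda^{-1}(\Gamma(v))\big).
\end{equation}

\medskip\noindent
{\it Equality in Theorem 3.} The function $\Gamma$ is regularly varying with index $1-\gamma$, and $\Lambda\sim k\Gamma$. So $T\xi\sim B\xi$, and the argument of $\sigma$ in (\ref{chain}) is asymptotic to $Bv/\rho$. By the uniform convergence theorem for regularly varying functions,
\[
\int_\xi^{T\xi}L^*(w)\frac{dw}{w}\sim\kappa L^*(\xi),\qquad \kappa=\int_1^Bw^{-\gamma-1}dw .
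\]
Sum this along the orbit of $\xi$. For fixed $\delta>0$ the terms with $T^j\xi\ge\delta$ have a bounded sum, whereas $I(\xi)\to\infty$. Hence $\sigma(\xi)\sim kI(\xi)/\kappa$. As $I$ is regularly varying with index $-\gamma$ and $k\rho^\gamma=\rho$,
\[
D^*(v)\sim\frac{\rho}{\kappa B^\gamma}\,I(v).
\]
For $\gamma=0$ this is equality in (\ref{light}). For $\gamma>0$ we have $I\sim G^*/\gamma$ and $\kappa B^\gamma=(B^\gamma-1)/\gamma$. Thus $D^*\sim MG^*$, which gives equality in (\ref{power}).

If $\eps>0$, use the same chain. Both the chain and the phases start afresh after each gain larger than $\eps$, so $N$ still converges. Since $F$ is unbounded, adding $\eps$ does not change $G^*$ or $L^*$ asymptotically. For small $v$, the run of losses in (\ref{chain}) and the gain which ends it both exceed $\eps$. Each such run therefore lies in its own $\eps$-drawdown, which is at least as large as the run. The lower bounds persist. \hfill$\Box$

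\medskip\noindent
{\it Sharpness in Theorem 2.} For $p\ge2$, fix $\rho>0$ and $\gamma\in(0,1/p)$. Use the chain with $G^*(v)=v^{-\gamma}$ on $(0,\rho/B)$ and $L^*(u)=\rho^{1-\gamma}u^{-\gamma}$ on $(0,1/B)$. Then $\Lambda(u)=\Gamma(\rho u)$, so the law is centred and $T\xi=B\xi$. Summing the geometric series in (\ref{chain}) gives
\[
D^*(v)=M(1/\gamma,\rho)\,G^*(v)+O(1),
\]
uniformly in $v$ and in $\gamma$ near $1/p$. As $\gamma\uparrow1/p$ we have $\|G\|_p\to\infty$ and $\|L\|_p^p/\|G\|_p^p\to\rho^{p-1}$, while $\|D\|_p/\|G\|_p\to M(p,\rho)$. By Fatou's lemma, long finite stretches of these chains approach the same value.

For $1<p\le2$, fix $g\in(0,1/p)$ and small $l,\delta>0$. Let the first return be $-1$ with probability $\delta$, and $\delta/(1-\delta)$ otherwise. At depth $s$, let the next return be $-ls$ with probability $g/(g+l)$, and $gs$ otherwise. After the first gain all returns are zero. This is a martingale. Multiply $\|D\|_p^p$, $\|G\|_p^p$ and $\|L\|_p^p$ by $n/\delta$. As $n\to\infty$, geometric series give the limits
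\[
A=\frac{l}{g+l-g(1+l)^p},\qquad g^pA+O(\delta^{p-1}),\qquad 1+gl^{p-1}A .
\]
As $\delta,l\to0$ we get $A\to1/(1-pg)$, so (\ref{small}) becomes an equality. The ratio $\|L\|_p/\|G\|_p$ tends to $(1-pg)^{1/p}/g$, which takes every positive value. \hfill$\Box$

\medskip\noindent
{\it Proof of Theorem 4.} Let $S_-$ and $S$ be the depths before and after a uniformly chosen day, taken as zero outside falling phases. The series starts at depth zero, so $\bar S_-\le\bar S$. The sign of $r$ is a fair coin independent of $(S_-,|r|)$. We have $S=(S_-+|r|)\one_{\{r<0\}}$ and $L=|r|\one_{\{r<0\}}$, and the drawdown completed that day is $S_-\one_{\{r>0\}}$. Multiplying $Z$ by an independent fair indicator changes $\bar Z(u)$ into $\bar Z(2u)$. By subadditivity,
\[
\bar S(u)\le\bar S(2u)+\bar L(u),\qquad \bar D(u)\le\bar S(2u).
\]
Since $\bar S(\infty)=0$, iteration gives (\ref{sym}). For symmetric $F$ the chain above is conditionally symmetric and $T\xi=2\xi$. Then (\ref{chain}) reads $D^*(v)=\sum_{j\ge1}L^*(2^jv)$, and averaging over $(0,u)$ gives equality. \hfill$\Box$

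\medskip
I close with some smaller remarks. First, the bounds give the word ``outlier'' a meaning which needs no fitted drawdown law. Given $F$, the probability that an efficient series of $n$ days contains any drawdown above the right side of (\ref{univ}) is at most $nu$. For a martingale, changing signs gives the same bounds for drawups. Second, for $\eps=0$ exact efficiency is not needed. If $\E[r_t^+\mid{\cal F}_{t-1}]\ge\theta\,\E[r_t^-\mid{\cal F}_{t-1}]$ for some $\theta>0$, then the series $r_t^+/\theta-r_t^-$ is efficient and has the same drawdowns. The inequalities of Theorems 1 and 2 then hold with $G/\theta$ in place of $G$. Third, the lower bound in (\ref{univ}) does not use efficiency at all. The finding of \cite{FS} that intraday drawdowns have a {\it larger} tail exponent than returns therefore cannot hold asymptotically at a fixed threshold.

Last, the limits of these results should be stated. For power laws, Theorem 3 requires $\alpha>2$. Its constant is sharp for the mean-square excess, and for the tail amplitude whenever that exists, but I have not found the best constant for a single quantile of an irregular drawdown tail. The law $F$ is taken as given, whereas in practice its tails must be estimated. No data have been analysed here, and nothing above bears on whether crashes have log-periodic precursors.

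\end{document}
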